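\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}

\newcommand{\tmix}{T_{\mathrm{MIX}}}
\newcommand{\trel}{T_{\mathrm{REL}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[SOS dynamics above a wall: a short proof]
{Dynamics of the $(2+1)$-dimensional SOS model above a wall:
A short proof of exponential mixing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caputo, Lubetzky, Martinelli, Sly and Toninelli proved that the Glauber
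dynamics of the low-temperature Solid-On-Solid model on an $L\times L$ box,
between a floor and a distant ceiling, has mixing time $e^{\Theta(L)}$. We
give a short, self-contained proof of this theorem. The upper bound, which
takes up most of the original argument, is obtained without any information
on the equilibrium shape of the surface and holds at every temperature. It
follows from the Efron--Stein inequality and the observation that, when the
surface is sampled one site at a time, changing one height by one unit
changes every later height by at most one unit. For the lower bound we keep
the original bottleneck and show that first moment estimates suffice.
\end{abstract}

\maketitle

\section{Introduction}

The $(2+1)$-dimensional \emph{Solid-On-Solid} (SOS) model describes a crystal
surface by its integer heights over the box $\Lambda=\{1,\ldots,L\}^2$. With
a floor at $0$, a ceiling at $n$ and zero boundary conditions, a configuration
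is an element $\eta$ of $\Omega=\{0,\ldots,n\}^\Lambda$, extended by $0$ to the
rest of $\Z^2$. At inverse temperature $\beta>0$ it has probability
\begin{equation}\label{eq-gibbs}
\pi(\eta)=\frac1Z e^{-\beta\cH(\eta)},\qquad
\cH(\eta)=\sum_{x\sim y}|\eta_x-\eta_y|,
\end{equation}
where the sum is over nearest-neighbor edges with an endpoint in $\Lambda$.

For large $\beta$ a surface without walls stays close to its boundary height.
Bricmont, El~Mellouki and Fr\"ohlich \cite{BEF} showed that a floor lifts it
to a height of order $\beta^{-1}\log L$, where it has room for downward
spikes. This effect is called \emph{entropic repulsion}.

The \emph{Glauber dynamics} is the Markov chain which at each step picks a
uniform site of $\Lambda$ and resamples its height from $\pi$, given all other
heights. Caputo, Lubetzky, Martinelli, Sly and Toninelli \cite{CLMST}
discovered that entropic repulsion makes its mixing time $\tmix$ exponentially
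large. Our purpose is to give a short proof of their main result.

\begin{maintheorem}[{\cite[Theorem 1]{CLMST}}]\label{th-main}
For every $\beta\ge7$ there is $c=c(\beta)>0$ such that, for all integers
$L\ge2$ and $\log L\le n\le L$, the Glauber dynamics for \eqref{eq-gibbs}
satisfies
\[
e^{cL}\le\tmix\le e^{L/c}.
\]
\end{maintheorem}

(The one-site box has $\tmix=1$ and must be excluded.) The upper bound is a
consequence of the following estimate on the relaxation time $\trel$, which
requires neither low temperature nor zero boundary conditions.

\begin{maintheorem}\label{th-gap}
For all $\beta>0$, $L\ge2$ and $n\ge1$, and for any boundary condition, the
Glauber dynamics on $\{0,\ldots,n\}^\Lambda$ satisfies
\[
\trel\le 2(n+1)^4L^6\exp\bigl(2\beta(L+1)+8\beta n\bigr).
\]
\end{maintheorem}

The point is that the exponent is of order $L+n$. The usual canonical paths
\cite{JS,Martinelli} give an exponent of order $Ln$; see
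\cite[Proposition 2.3]{CLMST} and \cite[Lemma 6.4]{GL}. Even for the lowest
ceiling in Theorem~\ref{th-main} this is too large by a factor $\log L$. In
\cite{CLMST} that factor is removed by following the surface as it rises from
the floor and falls from the ceiling, using censoring, an induction on scales,
an auxiliary external field, cluster expansions and large deviations for open
contours. We know of no other proof of the upper bound. None of these tools is
needed below, and no result of \cite{CLMST} is assumed. The two further
theorems of that paper, on intermediate hitting times and on the model without
a floor at zero, are not treated here.

\subsection{Methods}

\subsubsection*{Equilibrium estimates and the lower bound}
The mechanism here is that of \cite{CLMST}. At a level $h$ with $e^{4\beta h}$
a small multiple of $L$, it is hard to leave the set $A$ of surfaces with no
large cluster of heights at least $h$. The maps used in
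Section~\ref{sec-eq} (lowering the inside of a contour, and lifting the surface
while inserting spikes), the use of FKG to handle the floor and the removal of
the ceiling also come from that paper. The saving is that we estimate the
conductance of $A$ rather than a hitting time. Besides the exit probability we
then need only $\pi(A)\le\frac12$. This follows from a first moment bound, so
no concentration estimate for the height is required.

\subsubsection*{The upper bound}
A canonical path turns one surface into another by sweeping through the box.
Its cost is exponential in the total mismatch of the two surfaces along the
sweep line. We arrange to sweep only between surfaces that differ by at most
$1$ everywhere. To this end we sample $\pi$ site by site, in the order of the
sweep, by the conditional quantile construction of Rosenblatt
\cite{Rosenblatt} and Knothe \cite{Knothe}. The Efron--Stein inequality
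reduces the problem to comparing two runs whose outputs at one site are forced
to be consecutive integers. By monotonicity and invariance under vertical
shifts, a familiar combination for convex gradient models (see, e.g.,
\cite{Sheffield}), the two runs stay within distance $1$. Since sampling and
sweeping use the same order, every intermediate surface has density at most
$e^{O(L+n)}$ with respect to $\pi$.

The closest earlier idea is the \emph{transport flow} of Chen, Feng, Ju, Miao,
Yin and Zhang \cite{CFJ}, who route paths between coupled samples of two
conditional measures and apply this to matchings. What we add is the choice of
coupling, which controls the mismatch and the congestion at the same time.

\subsection{Related open problems}
Without the floor at zero, polynomial mixing is conjectured in \cite{CLMST}; a
sweep across the whole box is too costly to show this. For the interaction
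$|\eta_x-\eta_y|^p$ with $p>1$, Choi \cite{Choi} proves a lower bound
$\exp(L^{1-o(1)})$ and asks for a matching upper bound. Our argument does not
apply as it stands, because Lemma~\ref{lem-stable}(i) uses that the
interaction is Lipschitz.

\section{Definitions and tools}

\subsection{Glauber dynamics}
Let $P$ be the transition matrix of the dynamics, which is reversible for
$\pi$. The mixing time $\tmix$ is the least $t\ge1$ such that
$P^t(\eta,\cdot)$ is within total variation distance $1/(2e)$ of $\pi$ for
every $\eta$. The relaxation time $\trel$ is the best constant in the
inequality $\Var_\pi(f)\le\trel\,\cE(f)$, where
\[
\cE(f)=\frac12\sum_{\sigma,\sigma'}\pi(\sigma)P(\sigma,\sigma')
\bigl(f(\sigma)-f(\sigma')\bigr)^2 .
\]
We use two textbook bounds \cite[Sections 12.2 and 7.2]{LPW}. First, $P$ is an
average of orthogonal projections, so it has no negative eigenvalue and
\begin{equation}\label{eq-mixrel}
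\tmix\le 1+\trel\log\frac{2e}{\min_\eta\pi(\eta)}.
\end{equation}
Second, if $0<\pi(A)\le\frac12$ and $A_*$ is the set of states of $A$ from
which the chain can leave $A$ in one step, then
\begin{equation}\label{eq-bottleneck}
\tmix\ge\frac{\pi(A)}{4\pi(A_*)}.
\end{equation}
We also need the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: a bounded
function $F$ of independent random variables $U_1,\ldots,U_N$ satisfies
\begin{equation}\label{eq-ES}
\Var F\le\sum_{i=1}^N\E\Var\bigl(F\mid U_j,\ j\ne i\bigr).
\end{equation}

\subsection{Monotonicity}
Formula \eqref{eq-gibbs} defines an SOS measure on any finite $V\subset\Z^2$,
with any integer boundary condition and any floor and ceiling, possibly
infinite. Conditioning on some of the heights gives an SOS measure on the
remaining sites. Adding an integer to the boundary condition, the floor and
the ceiling shifts the surface by that integer.

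These measures satisfy the FKG inequality: increasing events are positively
correlated. They are also stochastically increasing in the boundary condition,
the floor and the ceiling, a property we call \emph{monotonicity}. Both facts
are standard consequences \cite{FKG,Holley} of the inequality
$|s\vee s'-t\vee t'|+|s\wedge s'-t\wedge t'|\le|s-t|+|s'-t'|$.

\begin{notation}
We write $\hat\pi_V$ for the measure on $V$ with no floor and no ceiling, and
$\Pi$ for the measure on $\Lambda$ with floor $0$ and no ceiling, both with
zero boundary conditions. Thus $\pi=\Pi(\,\cdot\mid\eta\le n)$.
\end{notation}

\subsection{Clusters and droplets}
Connectivity always refers to nearest neighbors. The \emph{size} $s(D)$ of a
finite set $D\subset\Z^2$ is the least $s$ such that $D$ fits in a translate
of $\{1,\ldots,s\}^2$. We write $\partial D$ for the set of edges between $D$
and its complement.

\begin{definition}
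For $k\ge1$, a \emph{$k$-cluster} of $\eta$ is a connected component of
$\{x:\eta_x\ge k\}$. A \emph{droplet} is a finite, nonempty, connected set $D$
with connected complement. Let $E_k(D)$ be the event that $\eta_u\ge k>\eta_v$
for every edge $uv$ with $u\in D$ and $v\notin D$.
\end{definition}

To \emph{fill} a finite $k$-cluster is to add to it the finite components of
its complement. The result is a droplet $D$ of the same size for which
$E_k(D)$ holds. Filling preserves inclusions. If the cluster lies in a finite
set $V$ with connected complement, then so does $D$.

The edges dual to the boundary of a droplet form a self-avoiding circuit.
If the circuit has length $\ell$ and surrounds $x$, it crosses one of the first
$\ell$ edges to the right of $x$. Hence
\begin{equation}\label{eq-count}
\#\{\text{droplets }D\ni x:\ |\partial D|=\ell\}\le\ell\,3^\ell\le e^{2\ell}.
\end{equation}
A droplet that meets $p$ rows and $q$ columns has $s(D)=p\vee q$, $|D|\le pq$
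and $|\partial D|\ge2(p+q)$, so
\begin{equation}\label{eq-iso}
|\partial D|\ge2s(D)+2,\qquad |D|\le\tfrac14 s(D)\,|\partial D|.
\end{equation}

\section{Equilibrium results}\label{sec-eq}

This section is used only for the lower bound, and assumes $\beta\ge7$. The
first proposition says that the floor pushes the surface up. The second says
that the surface nevertheless stays below level $h$ if large $h$-clusters are
forbidden.

\begin{proposition}\label{prop-up}
For every $h\ge1$,
\[
\sum_{x\in\Lambda}\Pi(\eta_x<h)\le16\beta Le^{4\beta h}.
\]
\end{proposition}

\begin{proposition}\label{prop-down}
Let $h\ge1$ and $r=e^{4\beta h}$. Let $A$ be the decreasing event that all
$h$-clusters have size at most $r$. For every $x\in\Lambda$ and $t\ge1$,
\[
\Pi(x\text{ lies in an $h$-cluster of size at least }t\mid A)\le e^{-8t}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop-up}]
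Fix $k\ge0$ and put $S(\eta)=\{x\in\Lambda:\eta_x=k\}$. For $\eta\ge0$ and
$B\subset S(\eta)$, let $\eta^B$ equal $0$ on $B$ and $\eta+1$ on
$\Lambda\setminus B$. It is obtained by raising all of $\Lambda$ by $1$ and
then lowering $B$ by $k+1$, so
\[
\cH(\eta^B)\le\cH(\eta)+4L+4(k+1)|B|.
\]
The map $(\eta,B)\mapsto\eta^B$ is injective, as $B$ is the zero set of
$\eta^B$ in $\Lambda$. Therefore
\[
1\ge\sum_{\eta,B}\Pi(\eta^B)\ge
e^{-4\beta L}\,\E_\Pi\Bigl[\bigl(1+e^{-4\beta(k+1)}\bigr)^{|S|}\Bigr].
\]
By Jensen's inequality and the bound $\log(1+u)\ge u/2$ on $[0,1]$, we get
$\E_\Pi|S|\le8\beta Le^{4\beta(k+1)}$. Now sum over $0\le k<h$.
\end{proof}

For Proposition~\ref{prop-down} we need the cost of a spike in the absence of
walls.

\begin{lemma}\label{lem-spike}
If $V$ is finite with connected complement, $x\in V$ and $h\ge1$, then
\[
\hat\pi_V(\eta_x\le-h)=\hat\pi_V(\eta_x\ge h)\le2e^{-4\beta h}.
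\]
\end{lemma}

\begin{proof}
The equality holds by symmetry. If $\eta_x\ge h$, filling the $k$-clusters of
$x$ gives droplets $V\supset D_1\supset\cdots\supset D_h\ni x$ such that
$\bigcap_kE_k(D_k)$ holds. Fix such a sequence of droplets. On this event, the
height drops outwards by at least $m$ across any edge lying in $m$ of the sets
$\partial D_k$. So the injective map $\eta\mapsto\eta-\sum_k\mathbf 1_{D_k}$
lowers $\cH$ by $\sum_k|\partial D_k|$, and the event has probability at most
$\prod_ke^{-\beta|\partial D_k|}$.

The droplet $\{x\}$ has weight $e^{-\beta|\partial\{x\}|}=e^{-4\beta}$. By
\eqref{eq-count} and \eqref{eq-iso}, all other droplets containing $x$ have
total weight at most
$\sum_{\ell\ge6}e^{(2-\beta)\ell}\le\frac12e^{-4\beta}$. In a nested sequence
the copies of $\{x\}$ come last. Summing over the number $j$ of other droplets
gives
\[
\hat\pi_V(\eta_x\ge h)\le\sum_{j=0}^h
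\bigl(\tfrac12e^{-4\beta}\bigr)^je^{-4\beta(h-j)}\le2e^{-4\beta h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-down}]
Fix a droplet $D\subset\Lambda$ with $s(D)\le r$, and set $F=A\cap E_h(D)$.
We claim that
\begin{equation}\label{eq-peierls}
\Pi(F)\le e^{-(\beta-1)|\partial D|}\,\Pi(A).
\end{equation}
Let $V$ be the set, possibly empty, of sites of $D$ with all four neighbors in
$D$. Its complement is connected. On $E_h(D)$, each $h$-cluster is either
disjoint from $D$ or contained in $D$, and in the latter case its size is at
most $r$. Thus $F$ is determined by the heights outside $V$.

Condition on any values of these heights for which $F$ holds. They are at
least $h$ on $D\setminus V$, which contains all outside neighbors of $V$. By
monotonicity, the conditional law on $V$ dominates $\hat\pi_V$ shifted up by
$h$. The FKG inequality, Lemma~\ref{lem-spike} and \eqref{eq-iso} now give
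\[
\Pi(\eta\ge1\text{ on }D\mid F)\ge\prod_{y\in V}\hat\pi_V(\eta_y>-h)
\ge(1-2/r)^{|D|}\ge e^{-4|D|/r}\ge e^{-|\partial D|}.
\]
The map $\eta\mapsto\eta-\mathbf 1_D$ sends $F\cap\{\eta\ge1\text{ on }D\}$
injectively into $A$, respects the floor, and multiplies probabilities by
$e^{\beta|\partial D|}$. This proves \eqref{eq-peierls}.

Finally, fill the $h$-cluster of $x$ and take a union bound over the resulting
droplet. By \eqref{eq-count}, \eqref{eq-iso} and \eqref{eq-peierls}, the
probability in the proposition is at most
$\sum_{\ell\ge2t+2}e^{(3-\beta)\ell}\le e^{-8t}$.
\end{proof}

Lemma~\ref{lem-spike} also shows that the ceiling costs at most a factor $2$.

\begin{lemma}\label{lem-ceiling}
If $L\ge2$ and $n\ge\log L$, then $\pi(B)\le2\,\Pi(B)$ for every event $B$.
\end{lemma}

\begin{proof}
Raise the boundary condition to $m=\lfloor n/2\rfloor$ and then shift
everything down by $m$. By monotonicity and Lemma~\ref{lem-spike},
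\begin{align*}
\Pi(\eta\le n)&\ge\hat\pi_\Lambda(\eta\le n-m\mid\eta\ge-m)
\ge\hat\pi_\Lambda(|\eta|\le m)\\
&\ge1-4L^2e^{-4\beta(m+1)}\ge1-4L^{2-2\beta}\ge\tfrac12.\qedhere
\end{align*}
\end{proof}

\section{Lower bound on the mixing time}

Suppose first that $L\ge128\beta e^{4\beta}$. Let $h\ge1$ be the largest
integer with
\[
r:=e^{4\beta h}\le\frac{L}{128\beta},
\]
and let $A$ be as in Proposition~\ref{prop-down}. We apply
\eqref{eq-bottleneck} to $A\cap\Omega$, and write $A_*$ for its set of exit
states.

Proposition~\ref{prop-down} with $t=1$ gives $\Pi(\eta_x<h\mid A)\ge\frac12$
for all $x\in\Lambda$. Hence, by Proposition~\ref{prop-up},
\[
\tfrac12L^2\,\Pi(A)\le\sum_{x\in\Lambda}\Pi(\eta_x<h)\le16\beta Lr\le\tfrac18L^2 .
\]
So $\Pi(A)\le\frac14$, and $\pi(A)\le\frac12$ by Lemma~\ref{lem-ceiling}.

An update that leaves $A$ creates an $h$-cluster of size greater than $r$.
This cluster consists of the updated site and the old $h$-clusters adjacent
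to it, of which there is at least one because $r>1$. If the largest of these
has size $s$, the new cluster has size at most $2s+1\le3s$. Every configuration
in $A_*$ therefore has an $h$-cluster of size at least $r/3$. Since $A$ is
decreasing, $\pi(A)\ge\Pi(A)$. Lemma~\ref{lem-ceiling} and
Proposition~\ref{prop-down} then yield
\[
\frac{\pi(A_*)}{\pi(A)}\le2\,\Pi(A_*\mid A)\le2L^2e^{-2r}.
\]
By \eqref{eq-bottleneck}, $\tmix\ge e^{2r}/(8L^2)$. As
$r>e^{-4\beta}L/(128\beta)$, this proves the lower bound in
Theorem~\ref{th-main} for all $L\ge L_0(\beta)$.

For any $L\ge2$, the chains started from $\eta\equiv0$ and $\eta\equiv n$ have
disjoint supports after one step, so $\tmix\ge2$. Decreasing $c$ therefore
covers $2\le L<L_0(\beta)$. \qed

\section{Upper bound on the mixing time}

In this section $\beta>0$ and the boundary condition are arbitrary, and $\pi$
is the corresponding measure on $\Omega$. Put
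\[
N=L^2,\qquad M=e^{2\beta(L+1)},\qquad \varepsilon=\frac{e^{-4\beta n}}{n+1}.
\]
Changing one height changes $\cH$ by at most $4n$. So, given all the other
heights, a site takes each value in $\{0,\ldots,n\}$ with probability at least
$\varepsilon$. By averaging,
\begin{equation}\label{eq-eps}
\pi(\eta_x=k\mid\eta_y,\ y\in S)\ge\varepsilon
\qquad\text{for all }S\subset\Lambda\setminus\{x\}\text{ and }0\le k\le n.
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{th-main}, given
Theorem~\ref{th-gap}}
By \eqref{eq-eps}, $\min_\eta\pi(\eta)\ge\varepsilon^N$. For $n\le L$,
Theorem~\ref{th-gap} and \eqref{eq-mixrel} therefore give
$\tmix\le L^{C}e^{10\beta L}$ with $C=C(\beta)$. This is at most $e^{L/c}$ for
all $L\ge2$ if $c$ is small enough. \qed

\subsection{Sampling one site at a time}
Number the sites $1,\ldots,N$ row by row. Write $\eta_{\le j}$ for the first
$j$ heights and $\eta_{>j}$ for the others. For $a\in\{0,\ldots,n\}^j$, let
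$\pi_a$ be the law of $\eta_{>j}$ given $\eta_{\le j}=a$. If $j<N$, let
\[
Q_a(u)=\min\{k:\pi_a(\eta_{j+1}\le k)\ge u\},\qquad 0<u<1,
\]
be the quantile function of the next height.

\begin{lemma}\label{lem-stable}
Let $a,b\in\{0,\ldots,n\}^j$ satisfy $\|a-b\|_\infty\le1$. Then
\begin{itemize}
\item[(i)] $\pi_a(\zeta)\le M\pi_b(\zeta)$ for every $\zeta$;
\item[(ii)] if $j<N$, then $|Q_a(u)-Q_b(u)|\le1$ for every $u$.
\end{itemize}
\end{lemma}

\begin{proof}
At most $L+1$ edges join the first $j$ sites to the remaining ones. Replacing
$a$ by $b$ thus changes the Boltzmann weight of each $\zeta$, and hence the
normalizing constant, by a factor between $e^{-\beta(L+1)}$ and
$e^{\beta(L+1)}$. This proves (i).

For (ii), shift $\pi_b$ up by $1$. The result is the SOS measure on the sites
$j+1,\ldots,N$ with floor $1$, ceiling $n+1$, heights $b+1\ge a$ on the first
$j$ sites, and heights outside $\Lambda$ raised by $1$. By monotonicity it
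dominates $\pi_a$, so $Q_a\le Q_b+1$. Now exchange $a$ and $b$.
\end{proof}

Let $U_1,\ldots,U_N$ be independent and uniform on $(0,1)$. The recursion
\[
X_j=Q_{X_{\le j-1}}(U_j),\qquad j=1,\ldots,N,
\]
produces a surface $X$ with law $\pi$. Let $X^{i,k}$ be the output of the same
recursion, with the same uniform variables, except that at step $i$ the height
is set to $k$. Then $X^{i,k}$ does not depend on $U_i$, and $X=X^{i,k}$ when
$X_i=k$. By Lemma~\ref{lem-stable}(ii) and induction along the sites,
\begin{equation}\label{eq-close}
\|X^{i,k}-X^{i,k-1}\|_\infty\le1\qquad(1\le i\le N,\ 1\le k\le n).
\end{equation}
For fixed $i$ and $k$ in this range, we join these two surfaces by the sweep
\[
Y^j=\bigl(X^{i,k}_{\le j},\,X^{i,k-1}_{>j}\bigr),\qquad j=i-1,\ldots,N.
\]
The two runs agree before site $i$, so $Y^{i-1}=X^{i,k-1}$ and $Y^N=X^{i,k}$.
Moreover, $Y^{j-1}$ and $Y^j$ agree away from site $j$.

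\begin{lemma}\label{lem-sweep}
For $i\le j\le N$ and $\sigma\in\Omega$,
\[
\P(Y^j=\sigma)\le M\varepsilon^{-1}\pi(\sigma).
\]
\end{lemma}

\begin{proof}
Condition on $U_1,\ldots,U_j$. This determines $a=X^{i,k-1}_{\le j}$ and
$b=X^{i,k}_{\le j}$. Since $j\ge i$, the conditional laws of $X^{i,k-1}_{>j}$
and $X^{i,k}_{>j}$ are $\pi_a$ and $\pi_b$. By \eqref{eq-close} and
Lemma~\ref{lem-stable}(i), $\pi_a\le M\pi_b$. Both $Y^j$ and $X^{i,k}$ begin
with $b$, so averaging gives
\[
\P(Y^j=\sigma)\le M\,\P(X^{i,k}=\sigma)
=M\,\frac{\pi(\sigma)\,\mathbf 1_{\{\sigma_i=k\}}}
{\pi(\eta_i=k\mid\eta_{\le i-1}=\sigma_{\le i-1})}.
\]
The equality is the chain rule for $\pi(\sigma)$ with its $i$th factor
removed. By \eqref{eq-eps}, the denominator is at least $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-gap}}
Given $f:\Omega\to\mathbb R$, let $\Gamma_j(\sigma)$ be the sum of
$(f(\sigma)-f(\sigma'))^2$ over all $\sigma'\in\Omega$ that differ from
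$\sigma$ only at site $j$. By \eqref{eq-eps}, each such $\sigma'$ has
$P(\sigma,\sigma')\ge\varepsilon/N$, so
\begin{equation}\label{eq-dirichlet}
\sum_{j=1}^N\E_\pi\Gamma_j\le2N\varepsilon^{-1}\cE(f).
\end{equation}
Cauchy--Schwarz along the sweep, Lemma~\ref{lem-sweep} and
\eqref{eq-dirichlet} show that, for all $i$ and $1\le k\le n$,
\begin{equation}\label{eq-step}
\E\Bigl[\bigl(f(X^{i,k})-f(X^{i,k-1})\bigr)^2\Bigr]
\le N\sum_{j=i}^N\E\,\Gamma_j(Y^j)\le2N^2M\varepsilon^{-2}\cE(f).
\end{equation}
Given all the uniform variables except $U_i$, the surfaces
$X^{i,0},\ldots,X^{i,n}$ are fixed and $X$ is one of them. Hence
\[
\Var\bigl(f(X)\mid U_j,\ j\ne i\bigr)
\le\max_k\bigl(f(X^{i,k})-f(X^{i,0})\bigr)^2
\le n\sum_{k=1}^n\bigl(f(X^{i,k})-f(X^{i,k-1})\bigr)^2 .
\]
Inserting this and \eqref{eq-step} into the Efron--Stein inequality
\eqref{eq-ES}, we conclude that
\[
\Var_\pi(f)\le2n^2N^3M\varepsilon^{-2}\cE(f)
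\le2(n+1)^4L^6e^{2\beta(L+1)+8\beta n}\,\cE(f).
\]
This proves Theorem~\ref{th-gap} and completes the proof of
Theorem~\ref{th-main}. \qed

\end{document}
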